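\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbf C}
\def\Q{\mathbf Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sol}{Sol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the criterion for finite analytic\\
complexity of solutions of linear PDE systems\\[4pt]
\large Linearization of superpositions of type $n\to k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beloshapka has shown that all holomorphic solutions of a homogeneous
linear system with constant coefficients are finite superpositions of
functions of $k$ variables exactly when its characteristic set is
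covered by finitely many affine $k$-planes, and that otherwise the
entire solutions of infinite complexity form a dense $G_\delta$ set.
We give a short proof of this theorem for any number of unknown
functions. A derivation of the field $\C$, applied to Taylor
coefficients, reduces necessity to a linear problem, which is solved
by a product of first-order operators. Sufficiency follows from an
explicit solution of a Cauchy problem.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A holomorphic function of $n$ variables has finite complexity of type
$n\to k$ if, on some open set, it can be assembled from holomorphic
functions of $k<n$ variables by finitely many substitutions and
additions. The corresponding classes were defined by V.~K.~Beloshapka
\cite{Bel2007,Bel2016}. M.~A.~Stepanova~\cite{Step2019} showed that
some solutions of the heat equation belong to none of them.
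Beloshapka~\cite{Bel2026} then determined all linear systems with
constant coefficients for which such solutions exist. We give a
simpler proof of his theorem.

In~\cite{Bel2026}, necessity is obtained by eliminating the internal
functions from nonlinear differential relations. The relations are
shown to remain nontrivial by comparing pole orders on the
normalization of a projective variety, and the possible outputs of the
elimination have to be enumerated. Sufficiency and the passage to
several unknowns depend on the Malgrange--Ehrenpreis--Palamodov
fundamental principle. Solutions of exponential type need a further
construction.

Our argument linearizes before it eliminates. Suppose that
$u=\sum c_\nu e^{\lambda_\nu\cdot x}$ has a representation of a given
depth and that the $c_\nu$ are algebraically independent over a
suitable countable field. Then $\partial/\partial c_\nu$ extends to a
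derivation of $\C$, which can be applied to the Taylor coefficients of
every internal function. This expresses each $e^{\lambda_\nu\cdot x}$
as a \emph{linear} superposition $\sum_i w_i\,h_i(s_i)$, with the same
$w_i$ and $s_i$ for all $\nu$. One linear differential operator of
bounded order annihilates all such sums, and an elementary estimate
shows that it cannot annihilate all the characteristic exponentials.
A single application of Baire's theorem gives the remaining negative
assertions. For sufficiency we enlarge the characteristic set until
the system can be solved by a formula.

Several ingredients come from earlier work. The vector field of
Lemma~\ref{lem:field} and the cancellation step of
Lemma~\ref{lem:annihilator} are those of \cite[\S1]{Bel2026}, where
the elimination method is traced to~\cite{Step2019}; here they are
needed only for linear expressions. Section~\ref{sec:baire} is a
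coefficientwise form of the normal-family argument of
\cite[\S6]{Bel2026}. The idea of studying a superposition through its
variation, which is a linear superposition, belongs to the work around
Hilbert's thirteenth problem; see Vitushkin and Henkin~\cite{VH}.
Linearization is also a familiar tool in differential
algebra~\cite{MPS}, where related properties of the heat equation were
studied by Suer~\cite{Suer}. No result of these papers is used in the
proofs.

\section{Linear systems and superpositions of type $n\to k$}
\label{sec:statement}

\subsection{The classes and the criterion}

Fix $1\le k<n$, and write $x=(x_1,\ldots,x_n)$,
$D_i=\partial/\partial x_i$, and
$e_\lambda=\exp(\sum_i\lambda_ix_i)$. We keep the depth convention
of~\cite{Bel2026}. The functions of at most $k$ of the coordinates
form the class $\Cl_0$. If $k\ge2$, then $\Cl_{\ell+1}$ is formed by
the compositions $g(f_1,\ldots,f_k)$ with $f_i\in\Cl_\ell$. If $k=1$,
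then $\Cl_1$ is formed by the functions $g(a_1(x_1)+\cdots+a_n(x_n))$,
and $\Cl_{\ell+1}$, $\ell\ge1$, by the functions $g(f_1+f_2)$ with
$f_1,f_2\in\Cl_\ell$. All functions are holomorphic and all
representations are local.

The \emph{complexity} $N(u)$ of a function holomorphic in a domain
$\Omega$ is the least $\ell$ such that $u\in\Cl_\ell$ on some nonempty
open subset of $\Omega$. It is $\infty$ when no such $\ell$ exists.

Let $A$ be a $p\times m$ matrix over $\C[\xi_1,\ldots,\xi_n]$. We study
the system
\begin{equation}\label{eq:system}
 A(D)U=0,\qquad U=(u_1,\ldots,u_m)^t,
\end{equation}
whose \emph{characteristic set} is
\[
 V_A=\{\lambda\in\C^n:\rank A(\lambda)<m\}.
\]
For $m=1$ this is the common zero set of the full symbols of the
equations. The holomorphic solutions in $\Omega$, with uniform
convergence on compact sets, form a Fr\'echet space $\Sol_\Omega(A)$.
We write $\Aff(W)$ for the affine hull of a set $W\subset\C^n$.

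\begin{theorem}[Beloshapka's criterion]\label{thm:main}
The following three properties of~\eqref{eq:system} are equivalent.
\begin{enumerate}
\item The components of every local holomorphic solution have finite
complexity.
\item These complexities have a finite upper bound independent of the
solution.
\item $\dim\Aff(W)\le k$ for each irreducible component $W$ of $V_A$.
\end{enumerate}
If property~3 fails, then there is an index $j$ for which the
following hold.
\begin{enumerate}
\item[(a)] The $j$th components of finite sums of exponential
solutions $b\,e_\lambda$, $A(\lambda)b=0$, have finite but unbounded
complexities.
\item[(b)] For every domain $\Omega$, in particular for $\Omega=\C^n$,
the set $\{U:N(u_j)=\infty\}$ is a dense $G_\delta$ in
$\Sol_\Omega(A)$.
\item[(c)] Some entire solution of exponential type has
$N(u_j)=\infty$.
\end{enumerate}
\end{theorem}

By irreducibility, property~3 says that finitely many affine
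$k$-planes cover $V_A$. The statement contains the scalar and matrix
criteria of~\cite{Bel2026} (Theorems 1.1 and 4.3), together with their
refinements in Corollaries 6.3 and 6.4 there. The implication
$2\Rightarrow1$ is clear. Assertions (a)--(c), and hence
$1\Rightarrow3$, are proved in Sections~\ref{sec:sums}
and~\ref{sec:baire}. The implication $3\Rightarrow2$ is proved in
Section~\ref{sec:sufficiency}.

Besides Baire's theorem and the Nullstellensatz, we use the following
classical facts.
\begin{enumerate}
\item[(F1)] Every derivation of a subfield of $\C$ extends to a
derivation of $\C$ \cite[Ch.~VIII, \S5]{Lang}.
\item[(F2)] Let $W\subset\C^n$ be an irreducible algebraic set. A
nonempty subset of $W$ that is open in the usual topology is Zariski
dense in $W$. A polynomial that is nonconstant on $W$ omits only
finitely many values on any nonempty Zariski open subset of $W$
(Chevalley's theorem).
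\item[(F3)] A nonzero differential operator with constant coefficients
maps the holomorphic germs at a point onto themselves (the
Cauchy--Kovalevskaya theorem, applied to a noncharacteristic
hyperplane).
\end{enumerate}

\subsection{A single operation on germs}

To avoid separating the cases $k=1$ and $k\ge2$, we generate all
superpositions by one operation. Let $\cO=\C\{x\}$ be the ring of
holomorphic germs at the origin. Put $\cS_0=\{0,x_1,\ldots,x_n\}$, and
let $\cS_{t+1}$ consist of the germs
\begin{equation}\label{eq:step}
 f=f_0+g\bigl(f_1-f_1(0),\ldots,f_k-f_k(0)\bigr),\qquad
 f_0,\ldots,f_k\in\cS_t,
\end{equation}
where $g\in\C\{\zeta_1,\ldots,\zeta_k\}$. The choice $g=0$ shows that
$\cS_t\subset\cS_{t+1}$. One step~\eqref{eq:step} produces any
composition (take $f_0=0$) and any combination $f_0+cf_1$ (take $g$
affine). Products take a bounded number of steps, since
$4f_1f_2=(f_1+f_2)^2-(f_1-f_2)^2$.

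Let $\Gamma\subset\C^n$ be the countable set of points whose
coordinates have rational real and imaginary parts.

\begin{lemma}\label{lem:compare}
Let $u$ be holomorphic in $\Omega$. If $N(u)\le\ell$, then
$u(z+x)\in\cS_{n+2\ell}$ for some $z\in\Gamma\cap\Omega$. If
$u(z+x)\in\cS_t$ for some $z\in\Omega$, then $N(u)\le2t$.
\end{lemma}

\begin{proof}
The classes $\Cl_\ell$ are invariant under translations and $\Gamma$
is dense, so it is enough to compare germs at the origin. A germ of
class $\Cl_0$, and for $k=1$ a sum $\sum a_i(x_i)$, takes at most $n$
steps. Each further level takes at most two. Conversely, a
step~\eqref{eq:step} is a composition followed by an addition, and
each of these costs at most one level.
\end{proof}

\section{Finite sums of exponentials}
\label{sec:sums}

Throughout this section, $W\subset\C^n$ is an irreducible algebraic
set with $d=\dim\Aff(W)>k$.

\subsection{Linearization by derivations of the constants}

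By a \emph{pair} $(w,s)$ we mean a germ $w\in\cO$ together with a
tuple $s\in\cO^k$ such that $s(0)=0$. A \emph{linear superposition}
over the pairs $(w_1,s_1),\ldots,(w_T,s_T)$ is a formal series
\[
 \sum_{i=1}^T w_i\,h_i(s_i),\qquad
 h_i\in\C[[\zeta_1,\ldots,\zeta_k]].
\]

A derivation of $\C$ is an additive map $\delta:\C\to\C$ satisfying
the Leibniz rule. We let it act on formal series through their
coefficients. It need not preserve convergence, which is why the $h_i$
are allowed to be formal. It is a derivation of the ring $\C[[x]]$,
and for a tuple $s=(s^1,\ldots,s^k)$ with $s(0)=0$ we have
\begin{equation}\label{eq:chain}
 \delta\bigl(g(s)\bigr)
 =(\delta g)(s)+\sum_{i=1}^k(\partial_ig)(s)\,\delta s^i .
\end{equation}
Indeed, for $g=g_\beta\zeta^\beta$ this is the Leibniz rule, and only
finitely many terms of $g$ contribute to any one coefficient of either
side.

Put $T_0=0$ and $T_{t+1}=1+(k+1)T_t$.

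\begin{lemma}[Linearization]\label{lem:linear}
For each $f\in\cS_t$ there is a list of $T_t$ pairs such that, for
every derivation $\delta$ of $\C$, the series $\delta f$ is a linear
superposition over this list.
\end{lemma}

\begin{proof}
If $t=0$, then $\delta f=0$. Let $f$ be given by~\eqref{eq:step}, and
put $s^i=f_i-f_i(0)$. By~\eqref{eq:chain},
\[
 \delta f=h(s)+\delta f_0+\sum_{i=1}^k(\partial_ig)(s)\,\delta f_i,
 \qquad
 h=\delta g-\sum_{i=1}^k\delta\bigl(f_i(0)\bigr)\,\partial_ig .
\]
Take the pair $(1,s)$, the list for $f_0$, and the lists for
$f_1,\ldots,f_k$, multiplying the first entries in the list for $f_i$
by $(\partial_ig)(s)$. None of these pairs depends on $\delta$.
\end{proof}

\subsection{Operators that are nontrivial on $W$}

Consider linear differential operators $L=\sum l_\alpha D^\alpha$ with
$l_\alpha\in\cO$. We have
\[
 Le_\lambda=P_\lambda e_\lambda,\qquad
 P_\lambda=\sum l_\alpha\lambda^\alpha\in\cO .
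\]
Call $L$ \emph{nontrivial} if $P_\lambda\ne0$ for some $\lambda\in W$.
Call a vector field $\Delta=\sum a_iD_i$, $a\in\cO^n$,
\emph{admissible} if the germ $a\cdot\lambda=\sum a_i\lambda_i$ is not
the same for all $\lambda\in W$. Since $\cO$ has no zero divisors,
multiplication by a nonzero germ preserves admissibility.

\begin{lemma}\label{lem:field}
Any $k$ germs $s^1,\ldots,s^k\in\cO$ are annihilated by a common
admissible field.
\end{lemma}

\begin{proof}
Work over the fraction field $K$ of $\cO$. The equations
$\sum_ia_iD_is^\nu=0$, $1\le\nu\le k$, define a subspace of $K^n$ of
dimension at least $n-k$. The equations $a\cdot(\lambda-\lambda')=0$,
$\lambda,\lambda'\in W$, define a subspace of dimension $n-d<n-k$.
Choose $a$ in the first subspace but not in the second, and clear
denominators.
\end{proof}

\begin{lemma}\label{lem:nontrivial}
If $L$ is nontrivial, $\Delta$ is admissible, and $b\in\cO$, then
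$(\Delta+b)L$ is nontrivial.
\end{lemma}

\begin{proof}
Otherwise
\begin{equation}\label{eq:eigen}
 (\Delta+b)P_\lambda=-(a\cdot\lambda)P_\lambda
 \qquad(\lambda\in W).
\end{equation}
Let $H$ be the complex span of the $l_\alpha$ and $H'$ that of the
$a_i$. Use the supremum norm on a closed ball about the origin near
which $b$ and all the $l_\alpha$ and $a_i$ are holomorphic. As $H$ and
$H'$ have finite dimension, there are $C,c>0$ such that
\[
 \|(\Delta+b)P\|\le C\|P\|,\qquad \|qP\|\ge c\,\|q\|\,\|P\|
 \qquad(P\in H,\ q\in H').
\]
The second inequality holds because the continuous function $\|qP\|$
has no zeros on the compact product of the two unit spheres.

Now~\eqref{eq:eigen} gives $\|a\cdot\lambda\|\le C/c$ on the nonempty
Zariski open set $\{\lambda\in W:P_\lambda\ne0\}$. By (F2), for each
$x$ in the ball the function $\lambda\mapsto a(x)\cdot\lambda$ is
constant on $W$. Thus $\Delta$ is not admissible, a contradiction.
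\end{proof}

Put $r_0=0$ and $r_{T+1}=r_T+\binom{r_T+k}{k}$.

\begin{lemma}[Annihilating a linear superposition]
\label{lem:annihilator}
For any list of $T$ pairs there is a nontrivial operator of order at
most $r_T$ that annihilates all linear superpositions over this list.
\end{lemma}

\begin{proof}
For $T=0$ take $L=1$. Suppose that $L$ serves for $T$ pairs, and
adjoin a pair $(w,s)$. For every formal $h$,
\begin{equation}\label{eq:collect}
 L\bigl(w\,h(s)\bigr)
 =\sum_{|\beta|\le r_T}q_\beta\,(\partial^\beta h)(s),
\end{equation}
where the germs $q_\beta\in\cO$ do not depend on $h$. By
Lemma~\ref{lem:field}, choose an admissible $\Delta$ with $\Delta s=0$.
It annihilates every $(\partial^\beta h)(s)$.

If one of the coefficients $q=q_\gamma$ is nonzero, replace $L$ by
$\bigl(q\Delta-(\Delta q)\bigr)L$. The new operator is nontrivial by
Lemma~\ref{lem:nontrivial}, and it still annihilates whatever $L$ did.
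It satisfies~\eqref{eq:collect}, over the same set of indices, with
the coefficients $q\,\Delta q_\beta-q_\beta\,\Delta q$. So zero
coefficients remain zero, and the coefficient with index $\gamma$
becomes zero. After at most $\binom{r_T+k}{k}$ replacements all the
coefficients vanish. Each replacement raises the order by one.
\end{proof}

\subsection{Unbounded complexity}

\begin{proposition}\label{prop:sums}
Let $\Lambda$ be a Zariski dense subset of $W$. For every $\ell$ there
is a finite sum $u=\sum c_\nu e_{\lambda_\nu}$, $\lambda_\nu\in\Lambda$,
that has no representation of depth $\ell$ on any nonempty open subset
of $\C^n$.
\end{proposition}

\begin{proof}
Put $t=n+2\ell$, $T=T_t$, and $r=r_T$. The polynomials of degree at
most $r$ form a finite-dimensional space. Hence there are
$\lambda_1,\ldots,\lambda_M\in\Lambda$ such that any of these
polynomials vanishing at all the $\lambda_\nu$ vanishes on $\Lambda$,
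and therefore on $W$.

Let $F\subset\C$ be the field generated by the coordinates of the
$\lambda_\nu$ and the numbers $e^{\lambda_\nu\cdot z}$, $z\in\Gamma$.
It is countable, so we can choose $c_1,\ldots,c_M\in\C$ algebraically
independent over $F$. By (F1), the derivation
$\partial/\partial c_\nu$ of $F(c_1,\ldots,c_M)$ extends to a
derivation $\delta_\nu$ of $\C$.

Suppose that $u=\sum c_\nu e_{\lambda_\nu}$ has $N(u)\le\ell$. By
Lemma~\ref{lem:compare}, for some $z\in\Gamma$ the germ
\[
 f(x)=u(z+x)=\sum_\nu c_\nu\,e^{\lambda_\nu\cdot z}e_{\lambda_\nu}
\]
lies in $\cS_t$. The Taylor coefficients of
$e^{\lambda_\nu\cdot z}e_{\lambda_\nu}$ belong to $F$, so
\[
 \delta_\nu f=e^{\lambda_\nu\cdot z}e_{\lambda_\nu}
 \qquad(1\le\nu\le M).
\]
By Lemma~\ref{lem:linear}, all these series are linear superpositions
over one list of $T$ pairs. Lemma~\ref{lem:annihilator} provides a
nontrivial $L$ of order at most $r$ with $Le_{\lambda_\nu}=0$ for every
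$\nu$. For each $x$ near the origin, the polynomial
$\lambda\mapsto P_\lambda(x)$ then has degree at most $r$ and vanishes
at all the $\lambda_\nu$. It therefore vanishes on $W$, contrary to the
nontriviality of $L$.
\end{proof}

\section{Baire's theorem and necessity of the condition}
\label{sec:baire}

\begin{proposition}\label{prop:baire}
Let $\pi$ be a continuous linear map from a Fr\'echet space $E$ to the
space of holomorphic functions in a domain $\Omega$. If the
complexities $N(\pi U)$, $U\in E$, have no finite upper bound, then
$\{U:N(\pi U)=\infty\}$ is a dense $G_\delta$ subset of $E$.
\end{proposition}

\begin{proof}
Give the spaces of formal series the topology of coefficientwise
convergence. For an integer $\rho\ge1$, define $\cS_{t,\rho}$ in the
same way as $\cS_t$, allowing in~\eqref{eq:step} only those $g$ whose
coefficients satisfy $|g_\beta|\le\rho^{|\beta|+1}$. By the Cauchy
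inequalities, $\cS_t=\bigcup_\rho\cS_{t,\rho}$. The allowed $g$ form a
product of closed discs, which is compact. Each coefficient of $f$
in~\eqref{eq:step} is a polynomial in finitely many coefficients of
$g,f_0,\ldots,f_k$. By induction on $t$, the set $\cS_{t,\rho}$ is
compact in $\C[[x]]$.

Taylor coefficients depend continuously on a holomorphic function, so
the sets
\[
 Z_{z,t,\rho}=\{U\in E:(\pi U)(z+x)\in\cS_{t,\rho}\},
 \qquad z\in\Gamma\cap\Omega,
\]
are closed. There are countably many of them, and by
Lemma~\ref{lem:compare} their union is exactly
$\{U:N(\pi U)<\infty\}$.

Suppose that $Z_{z,t,\rho}$ has an interior point $U_0$. For any
$U\in E$, it then contains $U_1=U_0+\varepsilon U$ for some
$\varepsilon\ne0$. Since
$U=\varepsilon^{-1}U_1-\varepsilon^{-1}U_0$, we obtain
$(\pi U)(z+x)\in\cS_{t+2}$. Hence $N(\pi U)\le2t+4$ for all $U\in E$,
against the hypothesis. All the sets $Z_{z,t,\rho}$ are thus nowhere
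dense, and Baire's theorem applies.
\end{proof}

\begin{proof}[Proof of assertions (a)--(c) of Theorem~\ref{thm:main}]
Let $W$ be a component of $V_A$ with $\dim\Aff(W)>k$. Choose $R$ so
that the Euclidean ball $\|\lambda\|<R$ meets $W$. The intersection is
Zariski dense in $W$ by (F2). It is the union of the $m$ sets
\[
 \Lambda_j=\{\lambda\in W:\|\lambda\|<R,\ A(\lambda)b=0
 \text{ for some }b\in\C^m\text{ with }b_j=1\}.
\]
As $W$ is irreducible, one of the $\Lambda_j$ is Zariski dense in $W$.
Fix this $j$, and choose such a vector $b(\lambda)$ for each
$\lambda\in\Lambda_j$. The finite sums
\begin{equation}\label{eq:vector}
 U=\sum_\nu c_\nu\,b(\lambda_\nu)\,e_{\lambda_\nu},\qquad
 \lambda_\nu\in\Lambda_j,
\end{equation}
solve~\eqref{eq:system} and have $u_j=\sum c_\nu e_{\lambda_\nu}$. Each
such $u_j$ is a finite sum of functions of linear forms, so its
complexity is finite. By Proposition~\ref{prop:sums}, these
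complexities are unbounded in every domain. This proves~(a).

Now apply Proposition~\ref{prop:baire} with $\pi U=u_j$. The choice
$E=\Sol_\Omega(A)$ gives~(b). For~(c), take the Banach space of entire
solutions for which the norm $\sup_x e^{-R\|x\|}\|U(x)\|$ is finite;
it also contains the sums~\eqref{eq:vector}.
\end{proof}

\section{Sufficiency of the condition}
\label{sec:sufficiency}

\subsection{Products of transport operators}

Put $c=n-k$, and split the variables as $(x',y)\in\C^k\times\C^c$, with
dual frequencies $(\sigma,\tau)$. Write $D'$ for differentiation in
$x'$. Given $\mu\ge1$ and nonempty finite sets
$\mathcal L_1,\ldots,\mathcal L_c$ of affine functions of $\sigma$, put
\begin{equation}\label{eq:Q}
 Q_i(\sigma,\tau_i)=\prod_{l\in\mathcal L_i}
 \bigl(\tau_i-l(\sigma)\bigr)^\mu,\qquad 1\le i\le c .
\end{equation}
This polynomial is monic in $\tau_i$, of degree
$d_i=\mu|\mathcal L_i|$.

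\begin{lemma}\label{lem:transport}
Every germ $u\in\cO$ satisfying $Q_1(D)u=\cdots=Q_c(D)u=0$ can be
written as
\begin{equation}\label{eq:form}
 u=\sum_{l,\gamma}y^\gamma e^{b\cdot y}
 f_{l,\gamma}(x'+y_1a_1+\cdots+y_ca_c),\qquad
 f_{l,\gamma}\in\C\{x'\}.
\end{equation}
Here $l=(l_1,\ldots,l_c)$ runs over
$\mathcal L_1\times\cdots\times\mathcal L_c$, the multi-index $\gamma$
runs over $\{0,\ldots,\mu-1\}^c$, and $a_i\in\C^k$, $b\in\C^c$ are
defined by $l_i(\sigma)=a_i\cdot\sigma+b_i$.
\end{lemma}

\begin{proof}
The term with index $(l,\gamma)$ is annihilated by
$(D_{y_i}-l_i(D'))^\mu$ for each $i$. Thus every sum of the
form~\eqref{eq:form} is a solution.

A solution is determined by its \emph{data} $D_y^\beta u|_{y=0}$,
$0\le\beta_i<d_i$. Indeed, division by the monic polynomials $Q_i$
expresses any $D_y^\alpha u|_{y=0}$ through the data and their
derivatives in $x'$. It remains to show that the
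sums~\eqref{eq:form} realize arbitrary data.

There are $d_1\cdots d_c$ indices $\beta$ and equally many indices
$(l,\gamma)$. By the chain rule, the column of data
of~\eqref{eq:form} is $B(D')f$, where $f$ is the column of the
$f_{l,\gamma}$ and $B$ is a square polynomial matrix. Substituting
$e^{\sigma\cdot x'}$ for $f_{l,\gamma}$, we find its entries:
\[
 B_{\beta;\,l,\gamma}(\sigma)=\prod_{i=1}^c
 \frac{d^{\beta_i}}{d\eta^{\beta_i}}
 \Bigl(\eta^{\gamma_i}e^{l_i(\sigma)\eta}\Bigr)\Big|_{\eta=0}.
\]
So $B(\sigma)$ is a Kronecker product of $c$ Wronskian matrices. For
generic $\sigma$, distinct elements of $\mathcal L_i$ take distinct
values. The $i$th matrix then belongs to a fundamental system of
solutions of the ordinary equation $Q_i(\sigma,d/d\eta)v=0$ and is
nonsingular. Hence $\det B\not\equiv0$.

Given a column $\varphi$ of data, solve $(\det B)(D')\psi=\varphi$
componentwise by (F3), and put $f=(\adj B)(D')\psi$. Then
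$B(D')f=\varphi$.
\end{proof}

\subsection{The uniform bound}

\begin{proof}[Proof of the implication $3\Rightarrow2$ in
Theorem~\ref{thm:main}]
Let $I$ be the ideal generated by the minors of order $m$ of $A$. Its
zero set is $V_A$. By Cramer's rule, $I$ annihilates every component
of every solution of~\eqref{eq:system}.

Cover $V_A$ by a nonempty finite family of affine $k$-planes. Choose
linear frequency coordinates $(\sigma,\tau)$ so that the subspace
$\sigma=0$ is complementary to the direction of each plane, and let
$(x',y)$ be the dual variables. Each plane is then the graph of an
affine map $\tau=(l_1(\sigma),\ldots,l_c(\sigma))$. Let $\mathcal L_i$
be the set of all $l_i$ that occur. The product
$\prod_{l\in\mathcal L_i}(\tau_i-l(\sigma))$ vanishes on $V_A$. By the
Nullstellensatz, the polynomials~\eqref{eq:Q} lie in $I$ for some
$\mu$.

After a translation, the germ of any component of a solution at any
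point therefore has the form~\eqref{eq:form}. Only the functions
$f_{l,\gamma}$ of $k$ variables depend on the solution and the point.
The number of terms, the monomials, the exponentials, and the linear
forms in the original coordinates are fixed. Hence all these germs lie
in a single class $\cS_t$, with $t$ depending only on $A$, $n$, and
$k$. By Lemma~\ref{lem:compare}, their complexities are at most $2t$.
\end{proof}

\section*{Concluding remarks}
\addcontentsline{toc}{section}{Concluding remarks}

In the proof of necessity, the inequality $\dim\Aff(W)>k$ is used only
in Lemma~\ref{lem:field}, to find an admissible field. The system
itself enters only by supplying exponential solutions with a Zariski
dense set of frequencies in $W$. For this reason scalar systems,
matrix systems, and solutions of exponential type are handled by the
same argument, and the domain in assertion~(b) need not be convex.

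The numerical bounds have not been optimized. The orders $r_T$ grow
very quickly, and passing to the equations~\eqref{eq:Q} can add many
planes to the characteristic set. The further results
of~\cite{Bel2026} on the exact set of depths and on its dependence on
multiplicities are not considered here.

\end{document}
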